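\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lcm}{\mathrm{LCM}}

\title{\textbf{The Approximability Threshold of\\ Resource-Constrained Joint Replenishment is $1.157\ldots$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the resource-constrained joint replenishment problem, commodities are ordered periodically, share a joint ordering cost, and are subject to packing constraints on their ordering frequencies. The best published approximation guarantee is $\frac{5}{6\ln 2}\approx 1.2023$, due to Segev (2026), who asked whether the problem is APX-hard.

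\medskip\noindent We identify the best possible guarantee. It is the value $\rho^*$ of an explicit one-dimensional rounding game, and $1.157<\rho^*<1.1574$. The problem can be approximated within factor exactly $\rho^*$ in deterministic polynomial time, whereas every smaller constant factor is NP-hard to attain. A simple version of the algorithm, which rounds linear programming solutions to scaled copies of eight fixed ordering patterns, already gives a $1.1574$-approximation.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

The continuous-time joint replenishment problem asks how often to order each of several commodities when simultaneous orders share a setup cost. Synchronized orders save on this cost, but they move each commodity away from its preferred ordering interval.

\paragraph{Classical work and recent advances.} Without side constraints, this tradeoff is well understood. Power-of-$2$ policies come within about $2\%$ of optimal \citep{Roundy85,JacksonMM85}, and the problem admits a polynomial-time approximation scheme \citep{Segev23,Segev25}.

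\paragraph{Resource-constrained joint replenishment.} When orders consume limited resources, such as setup hours or handling capacity, shortening an interval may destroy feasibility. Rounding then becomes one-sided and considerably more expensive. This paper determines how much of the resulting loss is unavoidable for efficient algorithms.

\subsection{Model formulation}

An instance has $n$ commodities and $D$ resources. It specifies a joint ordering cost $K_0>0$, individual ordering and holding coefficients $K_i,H_i>0$, and consumption coefficients $\alpha_{id}\ge0$, all rational. A policy is a vector $T$ of positive reals, under which commodity $i$ is ordered at all integer multiples of $T_i$. Its long-run average cost is
\[ F(T)=J(T)+\sum_{i\in[n]}\left(\frac{K_i}{T_i}+H_iT_i\right), \]
where $J(T)$ is $K_0$ times the asymptotic density of $\bigcup_i T_i\bbN$, with $\bbN=\{1,2,\ldots\}$. The policy is feasible when $\sum_i\alpha_{id}/T_i\le1$ for every $d\in[D]$. We write $\opt$ for the infimum of $F$ over feasible policies.

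\subsection{Known approximability results}

\paragraph{Algorithms.} \citet{Roundy89} rounded a convex relaxation to power-of-$2$ policies and obtained a ratio of $1/\ln2\approx1.4427$. \citet{TeoB01} derived the same bound by random shifting. \citet{Segev25} improved it to $1.417$, and gave an approximation scheme for constant $D$. The closest work to ours is that of \citet{Segev26}, who reached $\frac5{6\ln2}$ by interleaving two randomly shifted geometric grids.

\paragraph{Hardness results.} The unconstrained problem is strongly NP-hard \citep{TuisovY20}. \citet{Segev26} left open whether arbitrarily many resources make it APX-hard.

\subsection{Main contributions}

\begin{theorem}\label{thm:main}
The constant $\rho^*$ defined in~\eqref{eq:rho} satisfies $1.157<\rho^*<1.1574$. The resource-constrained joint replenishment problem can be approximated within factor $\rho^*$ in deterministic polynomial time. For every constant $\rho<\rho^*$, approximating it within factor $\rho$ is NP-hard.
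\end{theorem}

\paragraph{Stronger relaxations.} In Section~\ref{sec:relax}, we guess how long the intervals of a near-optimal policy remain integer multiples of the shortest one. An early non-integer ratio forces a larger joint ordering cost, and a late one forces larger holding costs. This yields five linear relaxations, of which the almost evenly spaced one defines $\rho^*$.

\paragraph{Locating the threshold.} Section~\ref{sec:upper} rounds this relaxation within factor $1.1574$, and the other four within factor $1.155$. Section~\ref{sec:lower} gives a dual solution showing that $\rho^*>1.157$. This solution is valid against all policies, including those with incommensurable intervals.

\paragraph{Matching hardness and algorithm.} Section~\ref{sec:hard} turns any dual solution into an NP-hardness result. Section~\ref{sec:exact} shows that an instance with $n$ commodities can always be rounded within factor $\rho^*-n^{-O(1)}$. This margin pays for all discretization errors, so the threshold itself is attained.

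\section{Calendar-Based Rounding}\label{sec:relax}

In this section, we reduce the design of a policy to the choice of a set of ordering times, and define $\rho^*$.

\subsection{Calendars: Preliminaries}

\paragraph{Calendars and patterns.} A \emph{calendar} is a set $S=\langle g_1,\ldots,g_k\rangle=\bigcup_jg_j\bbN$, where $g_1,\ldots,g_k>0$. We denote its asymptotic density by $\cD(S)$, and let $\cR_S(t)=\min\{s\in S:s\ge t\}$. Since $S$ is closed under taking multiples,
\begin{equation}\label{eq:tail}
\cR_S(t)\le t+\cR_S(1).
\end{equation}
A \emph{pattern} is a calendar whose smallest point is $1$. The successor of a point $s$ is denoted by $s^+$. Let $q(g)$ be the denominator of $g$ in lowest terms, with $q(g)=\infty$ for irrational $g$. Then
\[ \cD(\langle1,g\rangle)=1+\psi(g),\qquad\text{where }\ \psi(g)=\frac{1-1/q(g)}{g}. \]

\paragraph{The holding cost function.} For $r\in\bbN$ and $t\in[r,r+1]$, let
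\[ h(t)=2r+1-\frac{r(r+1)}{t}. \]
This is the mean of a random interval in $\{r,r+1\}$ whose mean frequency is $1/t$. The function $h$ is increasing and $2$-Lipschitz, and $h(t)\ge t$. For $L\in\{1,2,3,4,8\}$, let $h_L(t)=h(t)$ when $t\le L$, and $h_L(t)=t$ otherwise. The function $x\mapsto h_L(1/x)$ is convex, being obtained from $1/x$ by replacing some arcs with their chords. Finally, set
\[ \delta_1=\tfrac43,\qquad\delta_2=\tfrac65,\qquad\delta_3=\tfrac87,\qquad\delta_4=\tfrac{17}{16},\qquad\delta_8=1. \]

\paragraph{The rounding game.} A random calendar $S$ is \emph{$(L,\rho)$-good} when
\[ \Ex[\cD(S)]\le\rho\,\delta_L\qquad\text{and}\qquad\Ex[\cR_S(t)]\le\rho\,h_L(t)\quad\text{for all }t\in[1,8]. \]
For $\rho\ge8/7$, the second inequality extends to all $t\ge8$, because~\eqref{eq:tail} gives $\Ex[\cR_S(t)]\le t+\rho\le\rho t$. We define
\begin{equation}\label{eq:rho}
\rho^*=\inf\{\rho:\text{there is an $(8,\rho)$-good random calendar}\}.
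\end{equation}

\subsection{The linear relaxations}

Fix a rational $\eps>0$. Let $\bar F$ be the cost of the feasible policy whose intervals all equal $1+\sum_{i,d}\alpha_{id}$. Every policy of cost at most $\bar F$ has its intervals in $[K_0/\bar F,\bar F/\min_iH_i]$. We let $\tau$ range over a geometric grid of ratio $1+\eps$ that covers this range. Let $\mathcal T_L$ consist of $1,\ldots,L-1$ and the numbers $L(1+\eps)^j$ for $j\ge0$, up to the first one exceeding $\bar F^2/(K_0\min_iH_i)$. For each pair $(\tau,L)$, consider the following program, whose size is polynomial in the input length and $1/\eps$:
\begin{alignat}{2}
\min\quad&\frac{K_0\delta_L}{\tau}+\sum_{i\in[n]}\sum_{t\in\mathcal T_L}\left(\frac{K_i}{\tau t}+H_i\tau t\right)y_{it}\tag{$\mathrm{LP}_{\tau,L}$}\\
\text{s.t.}\quad&\sum_{t\in\mathcal T_L}y_{it}=1,\qquad y_{it}\ge0&&\forall\,i\in[n]\notag\\
&\sum_{i\in[n]}\sum_{t\in\mathcal T_L}\frac{\alpha_{id}}{\tau t}\,y_{it}\le1&&\forall\,d\in[D]\notag
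\end{alignat}

\begin{lemma}\label{lem:relax}
For some pair $(\tau,L)$, we have $\opt(\mathrm{LP}_{\tau,L})\le(1+\eps)^2\cdot\opt$.
\end{lemma}
\begin{proof}
Take a feasible policy $T$ of cost at most $\bar F$, with shortest interval $T_{\min}$, and choose $\tau\in[T_{\min},(1+\eps)T_{\min}]$. Let $g$ be the least non-integer ratio $T_i/T_{\min}$, with $g=\infty$ if there is none. Let $L$ be the largest of $1,2,3,4,8$ below $g$. For non-integers in $(1,2)$, $(2,3)$, $(3,4)$ and $(4,8)$, the function $\psi$ is at least $\frac13,\frac15,\frac17$ and $\frac1{16}$, respectively. Hence $J(T)\ge K_0\delta_L/\tau$.

Assign each commodity to the least $t\in\mathcal T_L$ with $t\ge T_i/T_{\min}$. Ratios below $L$ are integers, so $T_i\le\tau t\le(1+\eps)^2T_i$. This solution is feasible and costs at most $(1+\eps)^2F(T)$. As there are finitely many pairs $(\tau,L)$, the lemma follows.
\end{proof}

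\subsection{Rounding procedure}\label{subsec:round}

Given an optimal solution $y$, define $t_i\ge1$ by $1/t_i=\sum_ty_{it}/t$. Let $K=K_0/\tau$, and let the measure $\mu$ place mass $H_i\tau$ at $t_i$, for each $i$. Since $h_L(t)=t$ on $\mathcal T_L$, Jensen's inequality gives $\sum_ty_{it}t\ge h_L(t_i)$. Therefore,
\begin{equation}\label{eq:LB}
\opt(\mathrm{LP}_{\tau,L})\ge\sum_i\frac{K_i}{\tau t_i}+K\delta_L+\int h_L\,d\mu.
\end{equation}
For any calendar $S$, the policy $T^S_i=\tau\cR_S(t_i)\ge\tau t_i$ is feasible, and
\begin{equation}\label{eq:UB}
F(T^S)\le\sum_i\frac{K_i}{\tau t_i}+\Gamma(S),\qquad\text{where }\ \Gamma(S)=K\cD(S)+\int\cR_S\,d\mu.
\end{equation}
In particular, an $(L,\rho)$-good random calendar with $\rho\ge8/7$ rounds $\mathrm{LP}_{\tau,L}$ within factor $\rho$ in expectation.

\section{Randomly Scaled Patterns}\label{sec:upper}

In this section, we construct good random calendars for all five relaxations.

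\begin{lemma}\label{lem:good}
There is an $(8,1.15739)$-good random calendar. For each $L\in\{1,2,3,4\}$, there is an $(L,1.155)$-good random calendar. All of them are supported on eight fixed patterns of density at most $2$, scaled by factors in $[1,2]$.
\end{lemma}

This lemma shows that $\rho^*<1.1574$, and it also gives a simple algorithm. Scaling a calendar by $\lambda\ge1$ does not increase its density, and multiplies $\cR_S(t)$ by at most $\lambda$. We may therefore try every relaxation, every one of the eight patterns, and every scale $(1+\eps)^j\in[1,2(1+\eps)]$. The cheapest resulting policy costs at most $1.15739(1+\eps)^3\cdot\opt$, which is below $1.1574\cdot\opt$ for small $\eps$.

\subsection{Parametric performance guarantee}

Give each pattern $P$ in a finite family a weight function $\nu_P\ge0$ supported in $(0,1]$, with $\sum_P\int\nu_P=1$. Define
\[ Z=\sum_P\int x\,\nu_P(x)\,dx,\quad\Delta=\sum_P\cD(P)\int x^2\nu_P(x)\,dx,\quad U(t)=\sum_P\int\cR_P(tx)\,\nu_P(x)\,dx. \]
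Draw $(P,x)$ with density $x\nu_P(x)/Z$, and let $S=P/x$. Then
\begin{equation}\label{eq:param}
\Ex[\cD(S)]=\Delta/Z\qquad\text{and}\qquad\Ex[\cR_S(t)]=U(t)/Z.
\end{equation}
Since $\cR_P(tx)=1+\sum_{s\in P,\,s<tx}(s^+-s)$, we have
\[ U(t)=1+\int_{1/t}^1\ell(y)\,dy,\qquad\text{where }\ \ell(y)=\sum_P\sum_{s\in P}(s^+-s)\,s\,\nu_P(sy). \]
On $[1,3]$, the function $h$ has the same form, with $\ell$ replaced by $2$ on $(\frac12,1)$ and by $6$ on $(\frac13,\frac12)$. Our weights will satisfy $\sum_P\int_y^1\nu_P\le4(1-y)$ for all $y\le1$. As $\cR_P(tx)\le\lceil tx\rceil$, this implies $U(t)\le r+4(1-r/t)$ on $[r,r+1]$. Consequently,
\begin{equation}\label{eq:Utail}
U(t)\le\min\{h(t),\tfrac{49}{48}t\}\ \text{ on }[3,4],\qquad U(t)\le t\ \text{ for }t\ge4.
\end{equation}

\subsection{Policy instantiation: The evenly spaced relaxation}

For $L=8$, we use the patterns
\[ A=\langle1\rangle,\qquad B=\langle1,\tfrac32\rangle,\qquad C=\langle1,\tfrac43\rangle,\qquad E=\langle1,\tfrac32,\tfrac52\rangle, \]
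of densities $1,\frac43,\frac32,\frac{22}{15}$. With $\xi=\frac43\cdot0.7048$, their weights are as follows, and vanish elsewhere.
\[
\begin{array}{c|cccc}
x&\nu_A&\nu_B&\nu_C&\nu_E\\\hline
(0.7048,\ 3/4)&2&0&0&0\\
(3/4,\ 4/5)&2/3&7/6&0&3/2\\
(4/5,\ 0.86335)&2/3&2&0&2/3\\
(0.86335,\ 0.881)&0&2&0&2\\
(0.881,\ 8/9)&1/5&2&0&8/5\\
(8/9,\ 15/16)&1/5&1/2&9/4&8/5\\
(15/16,\ \xi)&2/3&1/2&9/4&2/3\\
(\xi,\ 1)&2/3&2&0&2/3
\end{array}
\]
The total weight is exactly $1$, while $Z=0.86402\ldots$ and $\Delta=0.99989\ldots$. The row sums exceed $4$ only on $(8/9,\xi)$, and the weight above $8/9$ is less than $0.432<4/9$. Hence~\eqref{eq:Utail} applies. It remains to show that $U\le h$ on $[1,3]$.

For $y>1/2$,
\[ \ell(y)=(\nu_A+\tfrac12\nu_B+\tfrac13\nu_C+\tfrac12\nu_E)(y)+\tfrac89\nu_C(\tfrac43y)+\tfrac34(\nu_B+\nu_E)(\tfrac32y). \]
As $y$ decreases from $1$ to $1/2$, this function takes the successive values $2,\frac78,\frac{63}{40},\frac{27}{10},3,2$, and its integral is $1$. The values below $2$ precede those above $2$, so $U\le h$ on $[1,2]$. For $x\in(2/3,1)$,
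\[ \tfrac12\ell(x/2)=(\nu_A+\nu_B+\tfrac23\nu_C+\tfrac12\nu_E)(x)+\tfrac58\nu_E(\tfrac54x)+\tfrac49\nu_C(\tfrac43x). \]
This equals $3$ in every row of the table, and is at most $9/4$ for $x<0.7048$. Thus $U\le h$ on $[2,3]$ as well. By~\eqref{eq:param}, the random calendar is $(8,1/Z)$-good, and $1/Z<1.15739$.

\subsection{Policy instantiation: The remaining relaxations}

\paragraph{The case $L=2$.} Give $\langle1,\frac32,\frac52,\frac72\rangle$, of density $\frac{54}{35}$, the weight $4$ on $(3/4,1)$. Then $Z=\frac78$ and $\Delta=\frac{333}{280}<\delta_2$. On the consecutive intervals with endpoints $1,\frac43,\frac32,2,\frac52,\frac83,3,\frac{10}3,\frac72,4$, the function $U$ equals
\[ 3-\tfrac2t,\quad\tfrac32,\quad\tfrac72-\tfrac3t,\quad4-\tfrac4t,\quad6-\tfrac9t,\quad\tfrac92-\tfrac5t,\quad\tfrac{13}2-\tfrac{11}t,\quad5-\tfrac6t,\quad7-\tfrac{13}t. \]
On their intervals, the first three are at most $h(t)$ and the others are at most $t$. Together with~\eqref{eq:Utail}, this gives $U\le h_2$, so the random calendar is $(2,8/7)$-good.

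\paragraph{The cases $L=3$ and $L=4$.} Take $\lambda$ times the weights for $L=2$, plus $1-\lambda$ times those for $L=8$. For $\lambda=3/4$, we get $Z\ge0.87225$, $\Delta<\delta_3$ and $U\le\frac{193}{192}h_3$. For $\lambda=1/4$, we get $Z\ge0.86675$, $\Delta<\delta_4$ and $U\le h_4$. Both resulting ratios are below $1.154$.

\paragraph{The case $L=1$.} Here we use shifted interleaved grids, following \citet{Segev26}. Take a grid that is invariant under doubling, multiply it by $2^\Theta$ with $\Theta$ uniform on $[0,1]$, and let its points in $[1,2)$ generate $S$. For the $j$-th point in an octave, let $r_j$ be its ratio to its predecessor, and let $d_j$ be the density of the pattern starting at this point. Integrating over $\Theta$ gives, for $t\ge1$,
\[ \Ex[\cR_S(t)]\le\frac{t}{\ln2}\sum_j(r_j-1),\qquad\Ex[\cD(S)]=\frac1{\ln2}\sum_jd_j\Big(1-\frac1{r_j}\Big). \]
For Segev's grid $\{2,3\}\cdot2^{\bbZ}$, the patterns are $B$ and $C$, and both sums are $\frac56$. For $\{4,5,6\}\cdot2^{\bbZ}$, the pairs $(r_j,d_j)$ are $(\frac43,\frac{28}{15})$, $(\frac54,2)$ and $(\frac65,\frac95)$, and the sums are $\frac{47}{60}$ and $\frac76$. Choosing these grids with probabilities $\frac13$ and $\frac23$ yields $\frac45$ and $\frac{19}{18}<\frac45\delta_1$. The ratio is thus $\frac4{5\ln2}<1.155$, which completes the proof of Lemma~\ref{lem:good}.

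\section{A Lower Bound Against All Calendars}\label{sec:lower}

In this section, we construct a nearly optimal dual solution to the rounding game.

\begin{lemma}\label{lem:dual}
For $K=0.192$, there is a measure $\mu$ on $[1,3]$ such that $K+\int h\,d\mu<0.86427$, while $K\cD(S)+\int\cR_S\,d\mu\ge1$ for every calendar $S$.
\end{lemma}

Averaging over an $(8,\rho)$-good random calendar gives $0.86427\rho\ge1$, and hence $\rho^*>1.157$.

\subsection{The dual measure}

The measure is designed to make $A$, $B$, $C$ and $E$ nearly tight at the scales used in Section~\ref{sec:upper}. Let $w=0.583$, $W=0.4641$, and
\[ a(x)=x-0.192x^2,\quad b(x)=x-0.32x^2,\quad c(x)=x-0.352x^2,\quad e(x)=x-0.3712x^2. \]
Let $x_2$, $x_3$ and $x_4$ be the smaller roots of $e(5x/4)-w=0.0512x^2$, of $e(x)=w$, and of $(c+e)(8x/9)=2w$, respectively. Put $x_1=4x_3/5$ and $x_5=9x_3/8$. Numerically,
\[ (x_1,\ldots,x_5)\approx(0.682593,\ 0.751821,\ 0.853241,\ 0.939706,\ 0.959896). \]
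On $[0,1]$, define
\[
p(x)=\begin{cases}e(x),&x\le x_3\\w,&x_3\le x\le x_4\\\frac12(c+e)(\frac89x),&x_4\le x\le x_5\\\frac12(c(\frac89x)+w),&x\ge x_5\end{cases}
\qquad
z(x)=\begin{cases}0,&x\le x_1\\e(\frac54x)-w,&x_1\le x\le x_2\\b(x)-p(x),&x\ge x_2\end{cases}
\]
and
\[
u(y)=\begin{cases}W+z(2y),&y\le\frac12\\\max\{W+z(1),\ p(\frac32y)\},&\frac12\le y\le\frac23\\\max\{a(y)-z(y),\ \frac12[(c+p)(\frac43y)-z(y)]\},&\frac23\le y\le\frac34\\a(y)-z(y),&y\ge\frac34.\end{cases}
\]
Each of the two maxima switches once, at $y\approx0.509157$ and $y\approx0.722723$. The functions $p$, $z$ and $u$ are continuous and piecewise quadratic. Differentiating each piece shows that they are nondecreasing, with $u'\le0.92$.

Let $v=u-W$. This function vanishes on $[0,1/3]$, and $v(1)<0.27<W$. There is therefore a measure $\mu$ on $[1,3]$ of total mass $W$, with $\mu((t,\infty))=v(1/t)$ for $t\ge1$. Integration by parts gives
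\begin{align*}
K+\int h\,d\mu&=K+2\int_{1/2}^1u+3\int_{2/3}^1z\\
&=K+2\int_{1/2}^{2/3}u+\int_{2/3}^{3/4}(2u+3z)+\int_{3/4}^1(2a+z)\\
&<0.192+0.192259+0.103571+0.376434<0.86427.
\end{align*}

\subsection{Savings versus density}

Consider a calendar $S$. Replacing it by the calendar generated by its points in $[1,\cR_S(3)]$, we may assume that $S=P/x$ for a pattern $P$ and some $x\in(0,1]$. After multiplication by $x$, the remaining assertion of Lemma~\ref{lem:dual} reads
\begin{equation}\label{eq:goal}
Kx^2\cD(P)+W+\sum_{s\in P}(s^+-s)\,v(x/s)\ge x.
\end{equation}
Fix $x$, and define
\[ \omega(t)=\frac1{Kx^2}\cdot\begin{cases}a(x)-z(x)-u(x/t),&1<t<2\\z(x)-v(x/t),&2\le t<3\end{cases}\qquad\text{and}\qquad I(s)=\int_s^3\omega(t)\,dt. \]
The function $\omega$ is nondecreasing on each of these two intervals, and $\omega(2)=0$. The next claim collects the one-variable inequalities that we need. Its proof appears in Appendix~\ref{app:facts}.

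\begin{claim}\label{clm:facts}
For every $x\in(0,1]$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $u(x)+z(x)\ge a(x)$ and $u(x)+u(\frac23x)+2z(x)\ge a(x)+b(x)$. That is, \eqref{eq:goal} holds for $A$ and $B$.
\item $\omega(\frac43)\le\frac{37}{60}$, $\ \omega(\frac52)\le\frac4{15}$, and $\frac23\omega(\frac43)+\frac13\omega(\frac83)\le\frac12$.
\item $\omega(\frac32)\le0.8$, $\ \omega(\frac53)\le1.2$, $\ \omega(2^-)\le1.5$, and $\omega(3^-)\le0.45$.
\item $I(2)\le0.295$, $\ I(\frac32)\le0.71$, and $I(\frac43)\le0.795$.
\item $\frac35\omega(\frac32)+I(2)\le0.695$, $\ \frac25\omega(\frac53)+I(2)\le0.62$, and $\frac14\omega(2^-)+I(2)\le0.55$.
\item If $\omega(\frac43)<0$, then $\omega(2^-)\le1$ and $I(2)=0$.
\end{enumerate}
\end{claim}

Define the \emph{savings} of $P$ as $\sigma=\sum_{s\in P\cap(1,3)}(s^+-s)\,\omega(s)$. By the first inequality in~(a), the left side of~\eqref{eq:goal} is at least $x+Kx^2(\cD(P)-1-\sigma)$. Hence~\eqref{eq:goal} holds whenever
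\begin{equation}\label{eq:sav}
\sigma\le\cD(P)-1.
\end{equation}

Call a point $g>1$ of $P$ \emph{primitive} if it is not a multiple of a smaller point. For primitive points $g<g'$,
\[ \cD(P)-1\ge\psi(g)+m(g,g'),\qquad\text{where }\ m(g,g')=\frac{\chi(q(g'),q(g'/g))}{g'}. \]
Here $\chi(q,r)=1-\frac1q-\frac1r+\frac1{\lcm(q,r)}$ is the density of integers divisible by neither $q$ nor $r$. For $q,r\ge2$, we have $\chi\ge\frac12$ unless one argument is $2$ and the other is odd. In the latter case, $\chi(2,3)=\frac13$, and otherwise $\chi\ge\frac25$. Since $\chi=\frac13$ forces $q(g')\le3$,
\begin{equation}\label{eq:marg}
m(g,g')\ge\tfrac15\ \text{ when }g'<2,\qquad m(g,g')\ge\tfrac18\ \text{ when }g'<3.
\end{equation}
We need better bounds for $g=\frac43$. Here $m=\psi(g')$, unless $g'=r/q$ in lowest terms with $3\mid q$, in which case $m=\frac{q-1}r-\frac2{\lcm(4,r)}$. Considering $q=3$, $q=6$ and $q\ge9$ separately gives
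\begin{equation}\label{eq:marg43}
m(\tfrac43,g')\ge\tfrac3{10}\ \text{ when }g'<2,\qquad m(\tfrac43,g')\ge\tfrac3{14}\ \text{ when }g'\in(2,3)\setminus\{\tfrac52\},\qquad m(\tfrac43,\tfrac52)=\tfrac15.
\end{equation}

\subsection{Proof of inequality~(\ref{eq:goal})}

\paragraph{Case 1: $P\cap(1,2)\subseteq\{3/2\}$.} Let $P_0\in\{A,B\}$ agree with $P$ on $[1,2]$. By~(a), it suffices to bound the savings of the points in $(2,3)$ by $\cD(P)-\cD(P_0)$. These points are primitive, and a point $g$ saves at most $(3-g)\omega(g)$.

The point $\frac52$ saves at most $\frac2{15}$, and adds density at least $\frac2{15}$ inside $\frac12\bbZ$. Any other point $g$ has multiples outside $\frac12\bbZ$ of density $(1-1/q(2g))/g$. This is $\frac29$ for $g=\frac94$, it is $\frac2{11}$ for $g=\frac{11}4$, and it is at least $\frac2{3g}$ otherwise. By~(b) and~(c), it is always at least $(3-g)\omega(g)$. We are thus done unless there are two such points. In that event, one of them contributes density at least $\frac29$ outside $\frac12\bbZ$. The other contributes at least $\frac19$ more, as $\chi\ge\frac13$. The total is at least $\frac13$, whereas the savings are at most $I(2)<\frac13$.

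\paragraph{Case 2: $P\cap(1,2)=\{g\}$ with $g\ne3/2$.} If there is no primitive point in $(2,3)$, it suffices to show that
\begin{equation}\label{eq:2a}
(2-g)\omega(g)+(3-2g)\omega(2g)\le\psi(g),
\end{equation}
where the second term is omitted for $g>\frac32$. Otherwise, let $g'$ be the least primitive point in $(2,3)$. It then suffices to show that
\begin{equation}\label{eq:2b}
(2-g)\omega(g)+I(g')\le\psi(g)+m(g,g')
\end{equation}
if $P$ has no point in $(2,g')$, and the same inequality with $I(2)$ in place of $I(g')$ in general.

For $g=\frac43$, inequality~\eqref{eq:2a} is part of~(b). If $g'=\frac52$, the left side of~\eqref{eq:2b} is at most $\frac{37}{90}+0.225<\frac12+\frac15$. For other values of $g'$, we use $\frac{37}{90}+I(2)<\frac12+\frac3{14}$ and~\eqref{eq:marg43}.

For all other $g$, we prove~\eqref{eq:2b} with $I(2)$. Claim~\ref{clm:facts} and the monotonicity of $\omega$ give the following bounds.
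\[
\begin{array}{l|ccccccc}
g&6/5&5/4&9/7&7/5&8/5&5/3&7/4\\\hline
\psi(g)&2/3&3/5&2/3&4/7&1/2&2/5&3/7\\
\text{left side of \eqref{eq:2a}}\le&0.654&0.596&0.634&0.57&0.48&0.4&0.375\\
(2-g)\omega(g)+I(2)\le&0.789&0.758&0.736&0.695&0.62&0.566&0.55\\
m(g,g')\ge&1/8&1/6&1/8&1/8&1/8&1/6&1/8
\end{array}
\]
The entry $0.566$ comes from $\frac56\cdot0.62+\frac16\cdot0.295$. The entries $\frac16$ hold since $\chi\ge\frac12$ there: for $g=\frac54$ neither argument of $\chi$ can be $2$, and for $g=\frac53$ one of them is $2$ only if both are. Both inequalities therefore hold in all seven columns.

Any remaining $g$ lies strictly between consecutive members $r/s<r'/s'$ of the list $1,\frac54,\frac43,\frac32,\frac53,2$. Their mediant $\gamma=\frac{r+r'}{s+s'}$ is one of $\frac65,\frac97,\frac75,\frac85,\frac74$. We have $1/q(g)\le\min\{sg-r,\ r'-s'g\}$, and both bounds are tight at $\gamma$. Hence
\[ \psi(g)\ge\psi(\gamma)\ \text{ for }g\ge\gamma,\qquad\psi(g)\ge\psi(\gamma)+\frac{r+1}{\gamma^2}(\gamma-g)\ \text{ for }g\le\gamma. \]
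Bound $\omega(g)$ by $\max\{0,\omega(r'/s')\}$, reading $2^-$ for the endpoint $2$. Bound $\omega(2g)$ by $\frac4{15}$ on the first interval and by $0.45$ on the next two. The left sides of our two inequalities become nonincreasing affine functions of $g$, whose values at $\gamma$ obey the table. Their absolute slopes on the five intervals are at most $1.15,\,1.52,\,1.7,\,1.2,\,1.5$. The corresponding values of $(r+1)/\gamma^2$ exceed $1.38,\,3.62,\,2.55,\,1.56,\,1.95$. The inequalities at $\gamma$ thus imply those at $g$.

\paragraph{Case 3: $P$ has at least two points in $(1,2)$.} Let $g<g'$ be the first two, both of which are primitive. We claim that
\begin{equation}\label{eq:three}
\psi(g)+m(g,g')\ge\begin{cases}0.71,&g\ge\frac32\\0.795,&\frac43<g<\frac32\\0.795+\frac{37}{60}(\frac43-g),&g\le\frac43.\end{cases}
\end{equation}
This implies~\eqref{eq:sav}, because $\sigma\le I(g)$. Indeed, if $\omega(\frac43)\ge0$, then $I(g)$ is at most the right side of~\eqref{eq:three} by~(b) and~(d). Otherwise, $I(g)\le\frac23$ by~(f). We verify~\eqref{eq:three} as follows.
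\begin{itemize}
\item \emph{When $g=\frac32$:} If $q(g')$ is odd or infinite, then $m=\psi(g')\ge\frac25$. If $g'=r/q$ with $q$ even, then $m=\frac{q-1}r-\frac1{\lcm(3,r)}$. This is $\frac8{21}$ for $q=4$, it is $\frac{14}{33}$ for $q=6$, and it is at least $\frac{q-2}{2q-1}\ge\frac25$ for $q\ge8$. The sum is at least $\frac13+\frac8{21}>0.71$.
\item \emph{When $g=\frac53$:} Here $q(g')\ge4$ and $q(g'/g)\ge6$, so $\chi\ge\frac58$. The sum is at least $\frac25+\frac5{16}>0.71$.
\item \emph{For other $g>\frac32$:} Here $\psi(g)\ge\frac37$ and $q(g'/g)\ge4$. Either $g'=\frac53$ and $\chi\ge\frac12$, or $q(g')\ge4$ and $\chi\ge\frac35$. In both cases, $m\ge\frac3{10}$.
\item \emph{When $g\in\{\frac75,\frac43,\frac54,\frac65\}$:} For $g=\frac43$, use~\eqref{eq:marg43}. For the others, $\chi<\frac12$ only when $(g,g')$ is $(\frac54,\frac32)$ or $(\frac65,\frac95)$, where $m$ is $\frac4{15}$ or $\frac29$. Hence the four sums are at least $\frac47+\frac14$, $\frac12+\frac3{10}$, $\frac35+\frac14$ and $\frac23+\frac29$, which suffices.
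\item \emph{For other $g\in(\frac43,\frac32)$:} Here $1/q(g)\le\min\{\frac17,3-2g\}$, so $\psi(g)\ge\frac35$. Now apply~\eqref{eq:marg}.
\item \emph{For other $g<\frac43$:} Here $q(g)\ge6$. Apply~\eqref{eq:marg} and $\frac5{6g}+\frac{37}{60}g\ge2\sqrt{37/72}>0.595+\frac{37}{45}$.
\end{itemize}
This establishes~\eqref{eq:goal}, and with it Lemma~\ref{lem:dual}.

\section{Hardness of Approximation}\label{sec:hard}

In this section, we prove the hardness part of Theorem~\ref{thm:main}. Converting a rounding gap into hardness is a familiar theme; see \citet{KumarMTV11} for covering and packing problems under the Unique Games Conjecture. Here, the following theorem gives NP-hardness directly.

\begin{theorem}[\citealp{GuruswamiL18}]\label{thm:GL}
For every $\eps>0$ and all integers $Q,k\ge2$, given a $Qk$-uniform hypergraph, it is NP-hard to distinguish between the following cases.
\begin{itemize}
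\item \textup{Yes:} There is a $k$-coloring of the vertices in which every color appears at least $Q-1$ times in every hyperedge.
\item \textup{No:} Every vertex set of measure at least $\eps$ contains a hyperedge.
\end{itemize}
\end{theorem}

We write $\pi_v$ for the measure of vertex $v$, so that $\sum_v\pi_v=1$.

\paragraph{A finite dual solution.} Fix $1<\rho<\rho'<\rho^*$. Take an equally spaced rational grid $1=t_1<\cdots<t_M=8$, whose spacing $\zeta$ satisfies $\rho'(1+2\zeta)<\rho^*$. Consider the convex hull of the vectors $(\cD(S),(\cR_S(t_j)/h(t_j))_j)$ over all calendars $S$. It has no point with all coordinates below $\rho'$. Indeed, since $\cR_S$ is monotone and $h\ge1$ is $2$-Lipschitz, such a point would give an $(8,\rho'(1+2\zeta))$-good random calendar.

By the separating hyperplane theorem, some convex combination of the coordinates is at least $\rho'$ on this hull. Increasing its coefficients slightly, we obtain positive rationals $K,\mu_1,\ldots,\mu_M$ such that
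\begin{equation}\label{eq:sep}
K\cD(S)+\sum_j\mu_j\cR_S(t_j)\ge\rho V\quad\text{for all }S,\qquad\text{where }\ V=K+\sum_j\mu_jh(t_j).
\end{equation}

\paragraph{The reduction.} Apply Theorem~\ref{thm:GL} with $Q=k$ and $\eps=1/k$, and set $K_0=K$. For each $j$ and each vertex $v$, create a commodity with $H_{jv}=\mu_j\pi_v$ and $K_{jv}=H_{jv}/k$. For each $j$ and each hyperedge $Y$, create the resource constraint
\[ \frac1{k^2}\sum_{v\in Y}\frac{t_j}{T_{jv}}\le1. \]

\paragraph{Completeness.} Fix $j$, let $r=\lfloor t_j\rfloor$, and write $\frac1{t_j}=\frac\theta r+\frac{1-\theta}{r+1}$, so that $h(t_j)=r+1-\theta$. Let $l=\max\{0,\lfloor k\theta\rfloor-1\}$. Set $T_{jv}=r$ on the $l$ heaviest color classes, and $T_{jv}=r+1$ elsewhere. If $l>0$, these classes occupy at most $k^2-(k-l)(k-1)\le(l+1)k\le\theta k^2$ positions of any hyperedge, so the constraints hold. They also hold when $l=0$. Moreover,
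\[ \sum_v\pi_vT_{jv}\le r+1-l/k\le h(t_j)+2/k. \]
All intervals are integers, so $J(T)\le K$. Therefore, $\opt\le(1+3/k)V$.

\paragraph{Soundness.} Let $T$ be a feasible policy, and let $S$ be the calendar generated by its intervals. For each $j$, the set $\{v:T_{jv}<t_j\}$ contains no hyperedge, so its measure is below $1/k$. Every other vertex has $T_{jv}\ge\cR_S(t_j)$. By~\eqref{eq:sep}, $F(T)\ge(1-1/k)\rho V$.

Taking $k$ large and $\rho$ close to $\rho^*$ rules out every constant factor below $\rho^*$.

\section{Attaining the Threshold}\label{sec:exact}

In this section, we prove the algorithmic part of Theorem~\ref{thm:main}. The main step is to show that a measure with few atoms cannot be extremal for the rounding game.

\subsection{A polynomial margin}

\begin{claim}\label{clm:few}
A calendar $S$ with $N$ points in $[1,9]$ has $\cD(S)\ge\sqrt N/162$.
\end{claim}
\begin{proof}
Let $g_1,\ldots,g_N$ be these points. If $g_j/g_i=r/q$ in lowest terms, then $\lcm(g_i,g_j)\ge\max\{r,q\}$; for irrational ratios, the LCM is infinite. For fixed $i$, the $l$-th smallest of these LCMs is thus at least $\sqrt l$. By the Cauchy--Schwarz inequality,
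\[ \cD(S)\ge\frac{(\sum_i1/g_i)^2}{\sum_{i,j}1/\lcm(g_i,g_j)}\ge\frac{(N/9)^2}{2N^{3/2}}.\qedhere \]
\end{proof}

In particular, calendars of density at most $240$ have at most $N_0=(162\cdot240)^2$ points in $[1,9]$. Below, $n$ only serves as an upper bound on the number of atoms, so we may assume that it exceeds a suitable absolute constant. Let $\eta=n^{-800N_0-3}$.

\begin{lemma}\label{lem:margin}
Let $K>0$, and let $\mu$ consist of at most $n$ atoms in $[1,8]$. For every $L\in\{1,2,3,4,8\}$, there is a calendar $S$ with $\cD(S)\le240$ and $\Gamma(S)\le(\rho^*-\eta)(K\delta_L+\int h_L\,d\mu)$.
\end{lemma}
\begin{proof}
For $L<8$, this follows from Lemma~\ref{lem:good}, since $\rho^*>1.157$. Let $L=8$, and normalize so that $K+\int h\,d\mu=1$. If $K\le0.005$, then $S=\frac1{14}\bbN$ has $\Gamma(S)\le0.07+\frac{15}{14}<1.15$. If $K\ge0.45$, then $S=2^\Theta\bbN$, with $\Theta$ uniform on $[0,1]$, has $\Ex[\Gamma(S)]\le(1-K/2)/\ln2<1.12$.

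In the remaining range, $\Gamma(S)\le1.2$ implies $\cD(S)\le240$. It thus suffices to show that $\Phi=\inf_S\Gamma(S)$ is below $\rho^*-\eta$. Suppose otherwise, and let $S$ be $(8,\rho^*+\eta)$-good. We will find a realization of $S$ that can be shrunk to a calendar of cost below $\Phi$.

Call a realization \emph{cheap} if $\Gamma(S)\le\Phi+n\eta$. Since $\Ex[\Gamma(S)]\le\rho^*+\eta\le\Phi+2\eta$, this fails with probability at most $2/n$. A cheap calendar has at most $N_0$ gaps $s^+-s$ with $s\in[1,9]$. The windows $(\beta/n,n^2\beta]$, for $\beta=n^{-4k}$ and $1\le k\le100N_0$, are disjoint. We can therefore fix one such $\beta$ for which, with probability at least $0.99-2/n$, the calendar is cheap and none of these gaps has its length in the window.

Let $\mu_j$ be the mass of the atom $t_j$, and let $X_j=\cR_S((1+\beta)t_j)-\cR_S(t_j)$. This is a sum of gaps that start in $[1,9]$, and $X_j\le18$. Since $\Ex[\Gamma(S)]\ge\rho^*-\eta$, the inequalities defining goodness are nearly tight:
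\[ \mu_j\big((\rho^*+\eta)h(t_j)-\Ex[\cR_S(t_j)]\big)\le2\eta. \]
Call an atom \emph{heavy} if $\mu_j\ge\beta/n^2$. Applying goodness at $(1+\beta)t_j$, a heavy atom has
\[ \Ex[X_j]\le16(\rho^*+\eta)\beta+2\eta/\mu_j\le20\beta. \]
With probability at least $1-20/n$, all heavy atoms thus have $X_j\le n^2\beta$. Finally, by Markov's inequality, $K\cD(S)<0.55$ with probability at least $0.05$.

For large $n$, some realization has all these properties. Every gap contributing to a heavy $X_j$ is then at most $\beta/n$ long. Since $\mu$ has mass at most $1$, it follows that $\sum_j\mu_jX_j\le(N_0+18)\beta/n$. Also, $\int\cR_S\,d\mu\ge\Phi-0.55>0.6$. Consequently,
\begin{align*}
\Gamma\Big(\frac S{1+\beta}\Big)&=(1+\beta)K\cD(S)+\frac{\int\cR_S\,d\mu+\sum_j\mu_jX_j}{1+\beta}\\
&\le\Phi+n\eta-0.04\beta+(N_0+18)\frac\beta n<\Phi,
\end{align*}
a contradiction.
\end{proof}

\subsection{The algorithm}

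The next claim adapts the pairwise alignment idea of \citet{Segev23}.

\begin{claim}\label{clm:list}
For $\eps\le1/16$ with $1/\eps\in\bbN$, one can construct in time polynomial in $1/\eps$ a list of calendars with rational generators that has the following property. For every $S$ with $\cD(S)\le240$, some listed $S'$ satisfies $\cD(S')\le\cD(S)+\eps$ and $\cR_{S'}\le(1+\eps)\cR_S$ on $[1,8]$.
\end{claim}
\begin{proof}
If $\cR_S(1)\ge1/\eps$, take $S'=\langle1/\eps\rangle$. Otherwise, keep as generators only the points of $S$ in $[1,\cR_S(8)]$. There are at most $N=N_0+1$ of them, all in $[1,1/\eps]$. Link two generators if their ratio has numerator and denominator at most $M=N^2/\eps$. The common multiples of an unlinked pair have density at most $1/M$. Hence the calendars generated by the connected components have total density at most $\cD(S)+\eps$.

Scale each component by a factor in $[1,1+\eps]$, so that its least generator becomes a power of $1+\eps$. The union $S'$ of the scaled calendars satisfies both inequalities. Each of its generators is one of $O(\frac1\eps\log\frac1\eps)$ powers of $1+\eps$, multiplied by a fraction with numerator and denominator at most $M^N$. As $N$ is constant, all such calendars can be listed in polynomial time.
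\end{proof}

Set $\eps=\eta/10$. The algorithm solves every program $\mathrm{LP}_{\tau,L}$, rounds its solution with every listed calendar, and returns the policy with the smallest upper bound~\eqref{eq:UB}. The densities in this bound are computed by inclusion--exclusion over constantly many generators. The running time is polynomial.

For the analysis, take the pair $(\tau,L)$ of Lemma~\ref{lem:relax}, with $K$ and $\mu$ as in Section~\ref{subsec:round}. Obtain $\mu'$ by moving all atoms of $\mu$ beyond $8$ to the point $1$. By Lemma~\ref{lem:margin} and Claim~\ref{clm:list}, some listed $S'$ satisfies
\[ K\cD(S')+\int\cR_{S'}\,d\mu'\le\rho'\Big(K\delta_L+\int h_L\,d\mu'\Big),\qquad\text{where }\ \rho'=\rho^*-\eta+3\eps. \]
Returning a unit of mass from $1$ to $t>8$ increases the left side by at most $t$, by~\eqref{eq:tail}. It increases the right side by $\rho'(t-1)\ge t$. The inequality thus holds for $\mu$ as well. By~\eqref{eq:LB} and~\eqref{eq:UB}, the returned policy costs at most $\rho'(1+\eps)^2\cdot\opt\le\rho^*\cdot\opt$. This completes the proof of Theorem~\ref{thm:main}.

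\section{Concluding Remarks}

\paragraph{The source of hardness.} In our reduction, every resource constraint involves a bounded number of commodities, and the policies in the Yes case have integer intervals of length at most $9$. The difficulty lies in deciding which commodities receive the shorter of two consecutive intervals.

\paragraph{Running time.} The algorithm of Section~\ref{sec:exact} has an enormous exponent, and serves to settle the behavior at the threshold. The algorithm of Section~\ref{sec:upper} is much simpler, and its guarantee is within $0.0004$ of the best possible.

\paragraph{The value of $\rho^*$.} Our certificates determine the first three decimals of $\rho^*$, but we have no closed form for this constant. It would be interesting to know whether the four patterns $A$, $B$, $C$ and $E$ support an exactly optimal solution to the rounding game.

\appendix
\section{Additional Proofs}

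\subsection{Proof of Claim~\ref{clm:facts}}\label{app:facts}

We use three consequences of the definitions. First, $2p(\frac98x)\ge c(x)+p(x)$ for $x\le\frac89$, and hence
\begin{equation}\label{eq:C}
2u(\tfrac34x)+z(\tfrac34x)\ge c(x)+p(x)\qquad\text{for }x\in[\tfrac23,1].
\end{equation}
Second, inspecting the pieces of $u$ gives
\begin{equation}\label{eq:line}
u(y)\ge0.47y+0.3\qquad\text{for }y\le0.6,
\end{equation}
with the smallest margins at $y=x_3/2$ and $y=0.6$. Third, $u=a-z$ on $[0.73,1]$.

\paragraph{Proof of item (a).} The first inequality holds by definition for $x\ge\frac23$. For smaller $x$, it follows from monotonicity and the bounds $W>a(\frac12)$, $u(\frac12)>0.547>a(0.6)$ and $u(0.6)=w>a(\frac23)$.

For $x\ge x_2$, the second inequality follows from $u(\frac23x)\ge p(x)=b(x)-z(x)$. On $[\frac34,x_2]$, it follows from $u(\frac23x)+z(x)>0.575>b(x)$. For $x\le0.564$, it follows from $2W>(a+b)(\frac12)$ and $0.547+W>(a+b)(0.564)$. On $[0.564,\frac34]$, we have $u(\frac23x)=W+(b-p)(\frac43x)$. By~\eqref{eq:C}, the slack there is at least
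\[ W-\tfrac{416}{1125}x^2-\tfrac12p(\tfrac43x)+\tfrac32z(x). \]
This function decreases up to $x_1$, and is concave between consecutive points of $x_1,\frac34x_4,\frac34x_5,\frac34$. Its values at these points exceed $0.0003$, $0.0037$, $0.0018$ and $0.00003$.

\paragraph{Proof of item (b).} Suppose first that $x\le x_2$. Then $z(x)\le0.0512x^2$, so $\omega\le\frac4{15}$ on $[2,3)$. By~\eqref{eq:line}, the bound $\omega(\frac43)\le\frac{37}{60}$ follows from
\[ 0.3104x^2-0.6475x+0.3+z(x)\ge0. \]
The left side decreases up to $x_1$, is concave on $[x_1,x_2]$, and exceeds $0.002$ at $x_1$ and $x_2$. The third inequality of~(b) follows from $\frac23\cdot\frac{37}{60}+\frac13\cdot\frac4{15}=\frac12$.

Now let $x\ge x_2$. We claim that
\begin{equation}\label{eq:sandwich}
z(\tfrac34x)\le e(x)-p(x)\le z(\tfrac45x).
\end{equation}
For $x\le x_4$, the right inequality is an equality, and the left one follows by monotonicity. For $x\ge x_4$, the bound $p(x)\le\frac12(c(\frac89x)+w)$ gives
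\[ e(x)-p(x)-z(\tfrac34x)\ge0.2915-0.382x+0.094x^2>0. \]
In this range, $z(\frac45x)$ equals either $e(x)-w$ or $0.032768x^2$. As $p\ge w$, it remains to check that $p(x)-x+0.403968x^2\ge0$. On $[x_4,x_5]$, this expression is at least $x(0.118259x-\frac19)>0$. On $[x_5,1]$, it is at least $0.2915-\frac59x+0.2649x^2>0$. This proves~\eqref{eq:sandwich}.

Since $z=b-p$ at $x$, inequalities~\eqref{eq:C} and~\eqref{eq:sandwich} yield
\begin{align*}
Kx^2\,\omega(\tfrac52)&=z(x)-z(\tfrac45x)\le(b-e)(x)=\tfrac4{15}Kx^2,\\
Kx^2\,\omega(\tfrac43)&\le(a-b)(x)-\tfrac12(c-e)(x)=\tfrac{37}{60}Kx^2,\\
Kx^2\,(2\omega(\tfrac43)+\omega(\tfrac83))&\le(2a-b-c)(x)=\tfrac32Kx^2.
\end{align*}

\paragraph{The bounds involving $\omega(3/2)$.} For $x\ge0.73$, item~(a) gives $\omega(\frac32)\le\frac23$. The first inequality in~(e) then follows from $I(2)\le0.295$, proved below. For $x\le0.73$, we have $I(2)\le z(x)/(Kx^2)\le0.2$. It thus suffices to show that $\omega(\frac32)\le0.8$, that is,
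\[ z(x)+u(\tfrac23x)-x+0.3456x^2\ge0. \]
For $x\le0.64$, use~\eqref{eq:line}. On $[0.64,\frac34x_4]$, use $u(\frac23x)=W+b(\frac43x)-w$. On $[\frac34x_4,0.73]$, use $z(x)+u(\frac23x)\ge0.548$. Dropping $z(x)$ in the first two ranges, we get three monotone quadratic lower bounds, each exceeding $0.002$.

\paragraph{Proof of item (f).} For $x\le0.6$, we have $z(x)=0$ and $a(x)-W\le Kx^2$, which is the stated conclusion. For $x\ge0.6$, we show that $a(x)-z(x)\ge u(\frac34x)$. This holds at $0.6$, and persists up to $x_1$ since $a'>0.73>\frac34\cdot0.92$ there. On $[x_1,0.73]$, the left side exceeds $w$ and the right side does not. For $x\ge0.73$, the left side is $u(x)$.

\paragraph{The remaining eight inequalities.} By~\eqref{eq:line}, we may replace $\omega(\frac53)$ by its upper bound $\hat\omega$, where
\[ Kx^2\hat\omega=a(x)-z(x)-0.282x-0.3. \]
The other quantities are given by $Kx^2\omega(2^-)=a(x)-2z(x)-W$, by $Kx^2\omega(3^-)=z(x)$, and, for $s\le2$, by
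\[ Kx^2I(s)=(2-s)(a(x)-z(x)-W)+z(x)-\Lambda_s(x),\qquad\Lambda_s(x)=x\int_0^{x/s}\frac{v(y)}{y^2}\,dy. \]
Since $v$ is piecewise quadratic, these integrals are elementary. Evaluating them gives the following upper bounds.
\[
\begin{array}{c|cccccc}
x&\hat\omega&\omega(2^-)&\omega(3^-)&I(2)&I(3/2)&I(4/3)\\\hline
x_1&1.126&1.443&0&0&0.557&0.656\\
x_2&0.944&1.118&0.267&0.240&0.706&0.787\\
0.8&0.967&1.201&0.267&0.210&0.693&0.784\\
x_3&0.970&1.251&0.267&0.180&0.660&0.770\\
x_4&0.773&0.931&0.438&0.292&0.683&0.782\\
x_5&0.776&0.955&0.425&0.264&0.662&0.765\\
1&0.745&0.926&0.433&0.245&0.636&0.742
\end{array}
\]
For each of the eight inequalities, let $G(x)$ be its slack multiplied by $Kx^2$. Between consecutive rows $x'<x''$, the function $G$ is continuously differentiable and piecewise smooth. There, $-1.16\le z''\le0.11$ and $0\le\Lambda_s''(x)=v'(x/s)/x\le1.35$. Substituting these bounds shows that $G''\le2.88$ in all eight cases. Hence $G$ is at least its linear interpolant minus $1.44(x-x')(x''-x)$. The latter function is nonnegative on $[x',x'']$ provided that
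\[ \sqrt{G(x')}+\sqrt{G(x'')}\ge1.2\,(x''-x'). \]
The table verifies this condition for every inequality and every pair of consecutive rows. The closest case is $I(\frac43)$ on $[x_3,x_4]$, where the left side exceeds $0.105$ and the right side is below $0.104$.

Finally, on $(0,x_1]$ we have $z=0$, so $\omega(3^-)=I(2)=0$. Only the bounds on $\hat\omega$, $\omega(2^-)$, $I(\frac32)$ and $I(\frac43)$ need to be checked. Their functions $G$ are convex on this interval, with left derivatives at $x_1$ below $-0.14$, $-0.34$, $-0.02$ and $-0.07$, respectively. Therefore $G(x)\ge G(x_1)>0$, which completes the proof.

\end{document}
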